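\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}

\title[The H\`a--Van Tuyl theorem on triangulated hypergraphs]
{A short proof of the H\`a--Van Tuyl theorem\\ on triangulated hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`a and Van Tuyl computed the regularity of the edge ideal of a triangulated
hypergraph, and showed that its graded Betti numbers are recursively
computable and independent of the field. We give a proof of about one page,
using only the long exact sequence of Tor and the Koszul complex. The point is
that, modulo the edges that avoid a simplicial vertex, the edge ideal is a
direct sum of cyclic modules. The proof does not need the extra hypothesis
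added in the 2023 correction to their paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a nonempty family of $d$-subsets, called \emph{edges}, of a finite
set $V$, where $d\ge2$. Let $k$ be a field and $R=k[V]$ the polynomial ring.
For $S,Y\subseteq V$ put
\[
m_S=\prod_{v\in S}v,\qquad
I_Y=(m_E: E\in H,\ E\subseteq Y)\subseteq R .
\]
The \emph{edge ideal} of $H$ is $I(H)=I_V$. We write $Y-x$ for
$Y\setminus\{x\}$.

A \emph{path} of length $\ell$ is a sequence of edges $E_0,\dots,E_\ell$ with
$|E_{i-1}\cap E_i|=d-1$ for all $i$. The \emph{distance} $\dist(E,F)$ is the
least length of a path from $E$ to $F$, or $\infty$ if there is
none.\footnote{In \cite{HV} the sets $E_{i-1}\cap E_i$ must also have distinct
representatives. This does not affect distances up to $d$, which are all that
matter here. Indeed, on a shortest path these sets are distinct, and at most
$d$ distinct $(d-1)$-sets satisfy Hall's condition, since any two of them cover
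at least $d$ points.}
The hypergraph $H$ is \emph{properly-connected} if
$\dist(E,F)=|F\setminus E|$ whenever the edges $E$ and $F$ meet.

The \emph{neighbours of $x$ in $Y$} are the vertices other than $x$ of the
edges $E$ with $x\in E\subseteq Y$. Call $x\in Y$ \emph{simplicial in $Y$} if
every set of $d$ neighbours of $x$ in $Y$ is an edge. A properly-connected $H$
is \emph{triangulated} if every nonempty $Y\subseteq V$ has a simplicial
vertex. All graphs are properly-connected, and the triangulated graphs are the
chordal ones \cite{Di}.

The main theorem of \cite{HV} is the following (Theorem 1.4 and Corollary 5.9
there; we use the numbering of the arXiv version).

\begin{main}
Let $H$ be properly-connected, and let $c$ be the largest number of edges that
are pairwise at distance at least $d+1$.
\begin{enumerate}
\item[(i)] We have $\reg I(H)\ge(d-1)c+1$.
\item[(ii)] If $H$ is triangulated, then $\reg I(H)=(d-1)c+1$. Moreover, the
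graded Betti numbers of $I(H)$ can be computed recursively and do not depend on
$k$.
\end{enumerate}
\end{main}

\subsection*{Previous proofs}
Part (i) is due to Katzman \cite{Ka} for graphs and was extended to all
hypergraphs by Morey and Villarreal \cite[Corollary 3.9]{MV}. It has a standard
short proof by restriction to a complete intersection \cite{HW}, which we
follow. The substance of the theorem is (ii).

For $d=2$, the regularity formula extends Zheng's result on forests \cite{Zh},
and short proofs of it are known. Morey and Villarreal \cite{MV} get the upper
bound by a deletion--link induction, and Woodroofe \cite{W2} gets it from the
Kalai--Meshulam inequality and a covering by co-chordal graphs. These arguments
are for graphs and do not give the Betti numbers.

For general $d$, H\`a and Van Tuyl delete one edge at a time. They classify the
edges that give Eliahou--Kervaire splittings and apply the Betti number formula
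for such splittings. They then reroute paths, by a case analysis, to show that
the smaller hypergraph is again properly-connected and triangulated and to
control its distances. This step is delicate. The arXiv version of \cite{HV}
requires $x$ \emph{together with} its neighbours to span a complete hypergraph.
With that definition the four triples of a $4$-set form a triangulated
hypergraph but no three of them do, so Lemma 5.7(b) there fails.

The correction \cite{HVc}, which we quote from its restatement in
\cite[\S2.1]{Ta}, uses our condition on the neighbours and adds a hypothesis:
$x$ must appear at most twice in every irredundant path. Under the corrected
definition, Taylan \cite[Theorem 1.3]{Ta} shows that the independence complex
is contractible or a wedge of spheres of dimension at most $(d-1)c-1$. With
Hochster's formula this gives a topological route to the regularity and to
field independence. Her paper quotes the structural lemmas of \cite{HV,HVc}
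among its tools.

\subsection*{What is new}
We delete all the edges through a simplicial vertex $x$ at once, and observe
that $I_Y/I_{Y-x}$ is a \emph{direct sum} with one cyclic summand for each
deleted edge. This gives a single recursion, \eqref{eq:rec} below, from which
all of (ii) is read off, including both inequalities for the regularity.

The hypergraph and its distances stay fixed, and only the set $Y$ shrinks. So
no path is rerouted and no property has to be shown to be inherited. No
splitting theory or topology is used. Our definition of triangulated is implied
by both the arXiv and the corrected definitions, so the proof covers both
versions of the theorem and shows that the added hypothesis is not needed
for it.

Some ingredients are familiar, and we prove them where they are used. The colon
ideal \eqref{eq:colon} is essentially \cite[Corollary 4.14]{HV}. Property
\eqref{eq:simp} is Woodroofe's definition of a simplicial vertex of a clutter
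\cite{W1}. The degree argument in Lemma~\ref{lem:tor} is of a standard kind;
compare \cite{FHV}. For graphs, the direct sum is an algebraic counterpart of
Engstr\"om's wedge decomposition of the independence complex at a simplicial
vertex \cite[Theorem 3.7]{En}.

\section{The proof}

For a finitely generated graded $R$-module $M$, record the Betti numbers
$\beta_{i,j}(M)=\dim_k\Tor_i^R(M,k)_j$ in
\[
P(M)=\sum_{i,j}\beta_{i,j}(M)\,s^iu^{j-i},
\qquad\text{and put}\quad P_Y=P(R/I_Y).
\]
Thus $\reg(R/I_Y)=\deg_uP_Y$ and $\reg I(H)=\deg_uP_V+1$. If a form $f$ of
degree $e\ge1$ is a nonzerodivisor on $M$, then tensoring the minimal
resolution of $M$ with the Koszul complex of $f$ gives that of $M/fM$. Hence
\begin{equation}\label{eq:koszul}
P(M/fM)=(1+su^{e-1})\,P(M).
\end{equation}
For an edge $E$, let $N(E)$ be the set of vertices $v$ such that
$F\setminus E=\{v\}$ for some edge $F$, and let $N[E]=E\cup N(E)$. Throughout
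this section $H$ is properly-connected.

\begin{lemma}\label{lem:dist}
For distinct edges $E$ and $F$ the following are equivalent:
\[
\textup{(a)}\ \dist(E,F)\le d;\qquad
\textup{(b)}\ F\text{ meets }N(E);\qquad
\textup{(c)}\ F\text{ meets }N[E].
\]
\end{lemma}

\begin{proof}
Assume (a). Then $\dist(E,F)=|F\setminus E|$. This holds by definition if $E$
and $F$ meet, and otherwise because each step of a path brings in only one
vertex. So every step of a shortest path from $E$ to $F$ brings in a vertex of
$F$, and the first such vertex lies in $N(E)$. This gives (b), which trivially
gives (c). If (c) holds, then $F$ meets an edge at distance at most $1$ from
$E$, so $\dist(E,F)\le1+(d-1)$.
\end{proof}

\begin{lemma}\label{lem:tor}
For any $x\in Y\subseteq V$ we have
$P_Y=P_{Y-x}+su^{-1}P(I_Y/I_{Y-x})$.
\end{lemma}

\begin{proof}
Put $M=I_Y/I_{Y-x}$, and grade the exact sequence
\[
0\to M\to R/I_{Y-x}\to R/I_Y\to0
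\]
also by the degree in $x$. The module $M$ lives in positive $x$-degrees, hence
so does $\Tor_i(M,k)$. But $\Tor_i(R/I_{Y-x},k)$ lives in $x$-degree $0$, since
the generators of $I_{Y-x}$ do not involve $x$. So the map from the first Tor
module to the second is zero, and the long exact sequence gives
$\beta_{i,j}(R/I_Y)=\beta_{i,j}(R/I_{Y-x})+\beta_{i-1,j}(M)$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Let $U$ be the union of edges $E_1,\dots,E_c$ that are pairwise at distance at
least $d+1$. By Lemma~\ref{lem:dist} they are disjoint and $U$ misses every
$N(E_i)$. An edge inside $U$ meets some $E_i$ and misses $N(E_i)$, so it equals
$E_i$ by the same lemma. Hence $P_U=(1+su^{d-1})^c$ by \eqref{eq:koszul}. By
Lemma~\ref{lem:tor} no coefficient of $P_Y$ decreases when $Y$ grows, so
$\deg_uP_V\ge(d-1)c$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $Y\subseteq V$ be nonempty and let $x$ be simplicial in $Y$. In this proof
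$E$ and $F$ range over the edges inside $Y$. We have
\begin{equation}\label{eq:simp}
m_{E\cup F}\in I_{Y-x}\qquad\text{whenever }E\ne F .
\end{equation}
This is clear unless both edges contain $x$. If they do, then $(E\cup F)-x$
consists of at least $d$ neighbours of $x$ in $Y$, so it contains an edge.

By \eqref{eq:simp}, a monomial lies in $I_Y$ but not in $I_{Y-x}$ if and only
if it is divisible by exactly one $m_E$ and that $E$ contains $x$. These
monomials form a basis of $I_Y/I_{Y-x}$. Therefore $I_Y/I_{Y-x}$ is the direct
sum of the cyclic submodules generated by the $m_E$ with $x\in E$, and the
annihilator of $m_E$ is
\begin{equation}\label{eq:colon}
Q_E=(m_{F\setminus E}:F\ne E)=(v: v\in N(E)\cap Y)+I_{Y\setminus N[E]} .
\end{equation}
In the last equality, $\supseteq$ follows from the definition of $N(E)$, and
$\subseteq$ holds because each $F\ne E$ meets $N(E)$ or misses $N[E]$, by
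Lemma~\ref{lem:dist}. Thus
\[
I_Y/I_{Y-x}\;\cong\;\bigoplus_{E\ni x}(R/Q_E)(-d).
\]
The variables in $N(E)$ do not occur in the generators of
$I_{Y\setminus N[E]}$. So \eqref{eq:koszul} and Lemma~\ref{lem:tor} give
\begin{equation}\label{eq:rec}
\boxed{\;P_Y=P_{Y-x}+su^{d-1}\sum_{E\ni x}(1+s)^{|N(E)\cap Y|}\,
P_{Y\setminus N[E]}\;}
\end{equation}
Together with $P_\emptyset=1$, this computes all the graded Betti numbers, and
it does not involve $k$.

All coefficients in \eqref{eq:rec} are nonnegative, so $r(Y)=\deg_uP_Y$
satisfies
\[
r(Y)=\max\bigl(\{r(Y-x)\}\cup\{d-1+r(Y\setminus N[E]):E\ni x\}\bigr).
\]
Let $c(Y)$ be the largest number of edges inside $Y$ that are pairwise at
distance at least $d+1$ in $H$. Such a family either avoids $x$ or has a member
$E\ni x$. By Lemma~\ref{lem:dist}, the edges at distance at least $d+1$ from
$E$ are exactly those that miss $N[E]$. Hence
\[
c(Y)=\max\bigl(\{c(Y-x)\}\cup\{1+c(Y\setminus N[E]):E\ni x\}\bigr).
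\]
Since $r(\emptyset)=c(\emptyset)=0$, induction on $|Y|$ gives
$r(Y)=(d-1)c(Y)$. Take $Y=V$.
\end{proof}

\section{Two by-products}

The proof of the theorem is complete. We record two other results that the same
argument gives.

\subsection*{Connected ideals of chordal graphs}
Let $G$ be a chordal graph on $V$, and let $H$ consist of the $d$-sets that
induce connected subgraphs of $G$. Let $\nu_d(G)$ be the largest number of such
sets that are pairwise disjoint and joined by no edge of $G$. Das, Roy and Saha
\cite{DRS} proved that
\[
\reg(R/I(H))=(d-1)\nu_d(G).
\]
Our proof of (ii) gives this, and also the recursion \eqref{eq:rec} for all the
Betti numbers.

To see this, note first that $N(E)$ is the set of vertices outside $E$ that are
adjacent in $G$ to a vertex of $E$. Every vertex of $N(E)$ is clearly of this
kind. Conversely, for such a vertex $v$, deleting a leaf other than $v$ from a
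spanning tree of $G[E\cup\{v\}]$ leaves an $F\in H$ with
$F\setminus E=\{v\}$. Now the proof of (ii) used only the following three
facts.
\begin{itemize}
\item \emph{If $F\ne E$ meets $E$, then it meets $N(E)$.} This holds because
$F$ is connected.
\item \emph{The pairwise condition that defines $c(Y)$ is
$F\cap N[E]=\emptyset$.} This is exactly the condition in the definition of
$\nu_d$, so we take $c(Y)=\nu_d(G[Y])$.
\item \emph{Each nonempty $Y$ has a vertex $x$ satisfying \eqref{eq:simp}.} By
Dirac's theorem \cite{Di}, the chordal graph $G[Y]$ has a vertex $x$ whose
neighbours form a clique. If $E\ne F$ lie in $Y$ and contain $x$, then
$(E\cup F)-x$ is connected and has at least $d$ vertices. So it contains a
connected $d$-set.
\end{itemize}

\subsection*{The splitting-edge formula}
Let $H$ be properly-connected, but not necessarily triangulated. Fix an edge
$E$, let $K\neq0$ be the ideal generated by the other edges, and let
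$L=(m_E)\cap K$. Theorem 1.2 of \cite{HV} says that, if $E$ is a splitting
edge, then
\begin{equation}\label{eq:edge}
P_V=P(R/K)+su^{d-1}(1+s)^{|N(E)|}P_{V\setminus N[E]} .
\end{equation}
We need only this part of the definition of a splitting edge: each minimal
generator $w$ of $L$ equals $\lcm(m_E,\psi(w))$ for some minimal generator
$\psi(w)$ of $K$, and the lcm of all the $\psi(w)$ differs from the lcm of all
the $w$.

It follows that some $x\in E$ divides no $\psi(w)$, so that
$L\subseteq I_{V-x}\subseteq K$. As $L$ lives in positive $x$-degrees, the
inclusion $L\to K$ is zero on Tor, just as in Lemma~\ref{lem:tor}. So is the
inclusion $L\to(m_E)$, because $(m_E)$ is free and $m_E\notin L$. By
\eqref{eq:colon} with $Y=V$ we have $L=m_EQ_E$. The exact sequence
\[
0\to L\to(m_E)\oplus K\to I(H)\to0
\]
therefore gives $\beta_{i,j}(I(H))=\beta_{i,j}(K)+\beta_{i,j-d}(R/Q_E)$ for all
$i\ge0$. By \eqref{eq:koszul} and \eqref{eq:colon}, this is \eqref{eq:edge}.

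\end{document}
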